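\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Db}{\operatorname{D^b}}
\newcommand{\spec}{\operatorname{Spec}_{\triangle}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
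\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\lp}{{}^{\perp}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Prime thick subcategories on curves]{Prime thick subcategories\\ on curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Matsui spectrum of a smooth projective curve of any genus over any field, in terms of semibricks that can be enlarged in at most one way. The thick subcategories containing a given prime form a chain, so the spectrum is the disjoint union of its irreducible components. In genus one this recovers a theorem of Hirano and Ouchi. In genus at least two, over an algebraically closed field $k$, the spectrum has infinite dimension and $2^{|k|}$ irreducible components.
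\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Matsui \cite{matsui,matsui2} attached to a triangulated category $\cT$ a topological space $\spec\cT$, whose points are the prime thick subcategories of $\cT$. Unlike Balmer's spectrum \cite{balmer}, it does not depend on a tensor structure. For a smooth projective variety $X$, the space $\spec\Db(X)$ contains all Fourier--Mukai partners of $X$, but it has rarely been computed.

Over an algebraically closed field one has $\spec\Db(\bP^1)\cong\bP^1\sqcup\bZ$ by \cite[Example 4.10]{matsui}. For an elliptic curve $X$, Hirano and Ouchi \cite[Theorem 1.1]{ho} proved that
\begin{equation}\label{eq:ho}
\spec\Db(X)=X\sqcup\bigsqcup_{r>0,\ \gcd(r,d)=1}M(r,d),
\end{equation}
where $M(r,d)$ is the moduli space of stable bundles of rank $r$ and degree $d$. Their proof turns any indecomposable bundle into a torsion sheaf by a Fourier--Mukai transform, which is impossible in higher genus. In \cite[Section 1.2]{ho2} they point out that no complete description is known in genus at least two, and they show that the spectrum is then strictly larger than $X$. The recent notes \cite{stevenson} still list $\bP^1$ and elliptic curves as the only projective varieties whose thick subcategories are fully understood.

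The closest result in arbitrary genus is due to Elagin and Lunts \cite{el}. They show that every finitely generated thick subcategory other than $\Db(X)$ is generated by finitely many $\Hom$-orthogonal simple sheaves. This description extends easily to all thick subcategories (Proposition \ref{prop:semibrick}). It does not say which of them are prime, and that is the problem solved here.

\subsection{Results}
Let $X$ be a smooth projective curve of genus $g$ over a field $k$. A \emph{brick} is a coherent sheaf whose endomorphism ring is a division ring. A \emph{semibrick} is a set $S$ of isomorphism classes of bricks, possibly infinite, with no non-zero morphisms between distinct members. We call a brick $B$ a \emph{complement} of $S$ if $\Hom(S,B)=\Hom(B,S)=0$, and we call $S$ \emph{maximal} if it has no complement.

Let $S$ be maximal. We call a non-zero sheaf $F$ with $\Hom(S,F)=0$ \emph{small} if, for every non-zero sheaf $A$ with $\Hom(A,S)=0$, there is an exact sequence
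\[
0\to F\to G\to C\to 0
\]
in which $G$ is an iterated extension of quotients of members of $S$, and $C$ is an iterated extension of members of $S\cup\{A\}$. The model is the set $S$ of stable bundles of degree $0$, for which a line bundle of degree $-1$ is small. Write $\gen S$ for the thick subcategory generated by $S$. Our main theorem is as follows.

\begin{thm}[Theorem \ref{thm:main}]\label{intro:main}
The assignment $S\mapsto\gen S$ identifies $\spec\Db(X)$ with the set of semibricks $S$ of the following two types.
\begin{itemize}
\item[(a)] $S$ has exactly one complement.
\item[(b)] $S$ is maximal and admits a small sheaf.
\end{itemize}
The sets $\{S\mid E\text{ has a finite filtration with factors in }S\}$, for $E\in\coh X$, form a basis of the topology.
\end{thm}

The key step is the following structure theorem, which also extends the decomposition \eqref{eq:ho} to every genus.

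\begin{thm}[Theorem \ref{thm:chain} and Corollary \ref{cor:components}]\label{intro:chain}
The thick subcategories containing $\gen S$ are totally ordered if and only if $S$ has at most one complement. Consequently the irreducible components of the spectrum are pairwise disjoint: as a set,
\[
\spec\Db(X)=\bigsqcup_{\cM}\overline{\{\cM\}},
\]
where $\cM$ runs over the maximal thick subcategories.
\end{thm}

On an elliptic curve the maximal semibricks are indexed by the slopes in $\bQ\cup\{\infty\}$. Types (a) and (b) then give the closed points and the generic points in \eqref{eq:ho}; see Example \ref{ex:elliptic}. In higher genus the spectrum is much larger.

\begin{thm}[Propositions \ref{prop:slope}, \ref{prop:dimension} and \ref{prop:many}]\label{intro:large}
Assume that $k$ is algebraically closed and $g\geq2$.
\begin{itemize}
\item[$(1)$] For $\mu\in\bQ$, the stable bundles of slope $\mu$ generate a maximal thick subcategory. Each of these bundles gives a closed point of the corresponding component.
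\item[$(2)$] The spectrum has infinite Krull dimension, and some maximal semibricks admit no small sheaf.
\item[$(3)$] The spectrum has $2^{|k|}$ irreducible components.
\end{itemize}
\end{thm}

By (2), the last condition in (b) cannot be dropped. We do not list the maximal semibricks for $g\geq2$. By (3), they cannot be parametrized by countably many varieties as in \eqref{eq:ho}.

The idea behind Theorem \ref{intro:chain} is the following. Suppose that $S$ is maximal and that $\gen S$ is the intersection of two larger thick subcategories. Each of them breaks a member of $S$ into a subbundle $F_i$ and a quotient bundle $A_i$. By Riemann--Roch, one of the mixed groups $\Ext^1(A_1,F_2)$ and $\Ext^1(A_2,F_1)$ is non-zero. A minimal extension of this kind produces a complement of $S$, which is a contradiction. The formal tools come from the theory of wide subcategories and torsion classes \cite{ringel,it,ms,ap}.

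\subsection{Notation and Convention}
\begin{itemize}
\item $X$ is a smooth projective geometrically connected curve of genus $g$ over $k$. Sheaves are coherent, and a bundle is a locally free sheaf.
\item For a class $\cC$ of sheaves, $\Filt\cC$ is the class of sheaves having a finite filtration with factors in $\cC$. We put
\begin{align*}
\cC^\perp&=\{E\in\coh X\mid\Hom(\cC,E)=0\},\\
\lp\cC&=\{E\in\coh X\mid\Hom(E,\cC)=0\}.
\end{align*}
No condition on $\Ext^1$ is imposed here.
\item For non-zero bundles $E$ and $F$, with $\mu=\deg/\rk$, the Riemann--Roch formula for $\chi=\dim\Hom-\dim\Ext^1$ reads
\begin{equation}\label{eq:rr}
\chi(E,F)=\rk E\cdot\rk F\cdot\bigl(\mu(F)-\mu(E)-(g-1)\bigr).
\end{equation}
\end{itemize}

\section{Thick subcategories and semibricks}

\subsection{Matsui spectrum}
Let $\cT$ be an essentially small triangulated category.

\begin{dfn}[\cite{matsui,matsui2}]
A thick subcategory $\cP\subseteq\cT$ is \emph{prime} if there is a smallest thick subcategory strictly containing it. The \emph{Matsui spectrum} $\spec\cT$ is the set of primes, with the basis of open sets $\{\cP\mid E\in\cP\}$ for $E\in\cT$.
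\end{dfn}

The closure of a point $\cP$ consists of the primes contained in $\cP$. A thick subcategory is \emph{maximal} if it is maximal among those different from $\cT$. Such subcategories are prime, and we write $\Max(\cT)$ for the set of them. Since $\Db(X)$ has a split generator, Zorn's lemma shows that every thick subcategory other than $\Db(X)$ lies in a maximal one (see \cite[Section 2.2]{hko}).

\subsection{Semibricks}
A full additive subcategory of $\coh X$ is \emph{wide} if it is closed under kernels, cokernels and extensions. We use two standard facts.
\begin{itemize}
\item Every object of $\Db(X)$ is the direct sum of its shifted cohomology sheaves. Intersection with $\coh X$ is an order isomorphism from the thick subcategories of $\Db(X)$ to the wide subcategories of $\coh X$ \cite{bruning}.
\item If $S$ is a semibrick, then $\Filt S$ is wide and its simple objects are the members of $S$ \cite[Section 1.2]{ringel}.
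\end{itemize}
In particular $\gen S\cap\coh X=\Filt S$. A brick is either a bundle or the skyscraper sheaf $k(x)$ of a closed point, and a semibrick cannot contain bricks of both kinds. The following is essentially \cite[Section 4]{el}.

\begin{prop}\label{prop:semibrick}
A wide subcategory other than $\coh X$ consists of torsion sheaves or consists of bundles. The map $S\mapsto\gen S$ is a bijection from the semibricks to the thick subcategories other than $\Db(X)$.
\end{prop}
\begin{proof}
Every sheaf is the direct sum of a torsion sheaf and a bundle. Suppose that a wide subcategory $\cW$ contains a non-zero torsion sheaf and a non-zero bundle $E$. Then it contains some $k(x)$. We have $\Db(X)/\gen{k(x)}\cong\Db(X\setminus\{x\})$, and $X\setminus\{x\}$ is affine. By the Hopkins--Neeman theorem \cite[Theorem 1.5]{neeman}, a perfect complex with full support on a noetherian affine scheme is a split generator. Applying this to $E$ gives $\cW=\coh X$.

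Hence, if $\cW\neq\coh X$, length or rank is an additive function that is positive on the non-zero objects of $\cW$. So $\cW$ is a length category, and $\cW=\Filt S$ for the set $S$ of its simple objects.
\end{proof}

\subsection{Torsion pairs}
In this subsection $\cW=\Filt S$ is a non-zero wide subcategory consisting of bundles. Let $\sT(\cW)$ be the class of iterated extensions of quotients of members of $S$, and put
\[
\sF(\cW)=(\lp\cW)^\perp,\qquad \sN(\cW)=\lp\cW\cap\cW^\perp.
\]
The classes $\sT(\cW)$ and $\lp\cW$ are closed under quotients and extensions. As $\coh X$ is noetherian, $(\sT(\cW),\cW^\perp)$ and $(\lp\cW,\sF(\cW))$ are torsion pairs. Thus every sheaf $E$ has subsheaves $t_\cW E$ and $s_\cW E$ with
\[
t_\cW E\in\sT(\cW),\quad E/t_\cW E\in\cW^\perp,\qquad
s_\cW E\in\lp\cW,\quad E/s_\cW E\in\sF(\cW).
\]
The classes $\cW^\perp$ and $\sF(\cW)$ consist of bundles. When $\cW$ grows, $\sT(\cW)$ and $\sF(\cW)$ grow, and $\sN(\cW)$ shrinks.

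The functor $E\mapsto E^\vee$ on bundles preserves semibricks and complements, and it exchanges left and right orthogonals. This is what we mean by \emph{duality} below. The next lemma is well known for module categories \cite{it,ms}.

\begin{lem}\label{lem:torsion}
The following hold.
\begin{itemize}
\item[$(1)$] If $\varphi\colon E\to R$ is a morphism with $E\in\sT(\cW)$ and $R\in\cW$, then $\im\varphi\in\cW$ and $\ker\varphi\in\sT(\cW)$.
\item[$(2)$] $\sT(\cW)\cap\sF(\cW)=\cW$.
\end{itemize}
\end{lem}
\begin{proof}
(1) If $E$ is a quotient of $R'\in\cW$, then $\im\varphi$ is the image of $R'\to R$, and $\ker\varphi$ is a quotient of its kernel. Next suppose that (1) holds for all morphisms from $E'\subseteq E$ and from $E/E'$. Apply it to $E'\to R$ and to $E/E'\to R/\varphi(E')$. The image and the kernel of $\varphi$ are extensions of those of these two maps, so (1) follows by induction.

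(2) Clearly $\cW$ lies in the intersection. A non-zero $E$ in the intersection has a non-zero morphism to an object of $\cW$. By (1), the image lies in $\cW$ and the kernel lies in the intersection. We conclude by induction on the rank.
\end{proof}

\begin{lem}\label{lem:orthogonal}
For every non-zero $E\in\sN(\cW)$, some complement of $S$ is both a subsheaf and a quotient of $E$. In particular, $S$ is maximal if and only if $\sN(\cW)=0$, and in this case
\begin{equation}\label{eq:interval}
\lp\cW\subseteq\sT(\cW),\qquad \cW^\perp\subseteq\sF(\cW).
\end{equation}
\end{lem}
\begin{proof}
Among the images of the non-zero endomorphisms of $E$, choose one, say $B$, of minimal rank. Then $B\in\sN(\cW)$. By minimality every non-zero endomorphism of $B$ is injective, hence invertible. So $B$ is a complement of $S$.

If $E\in\lp\cW$ then $E/t_\cW E\in\sN(\cW)$, and if $E\in\cW^\perp$ then $s_\cW E\in\sN(\cW)$. This gives \eqref{eq:interval}.
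\end{proof}

\begin{rem}
If $S$ is maximal, every sheaf therefore has a filtration $s_\cW E\subseteq t_\cW E\subseteq E$ with factors in $\lp\cW$, $\cW$ and $\cW^\perp$. So $S$ behaves like the set of stable objects of one slope. In the language of \cite{ap}, the torsion classes $\lp\cW\subseteq\sT(\cW)$ bound a wide interval.
\end{rem}

\section{Prime thick subcategories on curves}

\subsection{Enlarging a wide subcategory}
A wide subcategory can be enlarged by adding a complement or by breaking up a simple object. We first describe these two operations.

\begin{lem}\label{lem:cover}
Let $B$ be a complement of a semibrick $S$. No wide subcategory lies strictly between $\Filt S$ and $\Filt(S\cup\{B\})$.
\end{lem}
\begin{proof}
Let $\Filt S\subsetneq\cU\subseteq\Filt(S\cup\{B\})$ be wide. The members of $S$ are simple in $\cU$, so $\cU$ has a further simple object $C$, which is a complement of $S$. In $\Filt(S\cup\{B\})$, all simple subobjects and simple quotients of $C$ are then isomorphic to $B$. This gives a non-zero endomorphism $C\twoheadrightarrow B\hookrightarrow C$. Hence $C\cong B$.
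\end{proof}

\begin{lem}\label{lem:break}
Let $\cW=\Filt S\subsetneq\cU$ be wide subcategories consisting of bundles, and assume that $\cU$ contains no complement of $S$. Then there are non-zero bundles $A\in\cU\cap\lp\cW$ and $F\in\cU\cap\cW^\perp$ such that
\[
\mu(F)-\mu(A)<g-1.
\]
\end{lem}
\begin{proof}
If all members of $S$ were simple in $\cU$, any further simple object of $\cU$ would be a complement of $S$. So there is an exact sequence
\[
0\to F\to R\to A\to0
\]
of non-zero objects of $\cU$ with $R\in S$. Every non-zero morphism between members of $S$ is invertible. It follows that $\Hom(A,S)$, $\Hom(S,F)$ and $\Hom(A,F)$ vanish, and that the sequence does not split. Thus $\chi(A,F)<0$, and \eqref{eq:rr} gives the inequality.
\end{proof}

The following lemma will be used to produce objects of $\sN(\cW)$.

\begin{lem}\label{lem:extension}
Let $\cU$ be a wide subcategory consisting of bundles, and let $0\to F\to G\to A\to0$ be a non-split exact sequence of bundles.
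\begin{itemize}
\item[$(1)$] Assume that $A\in\cU$ and $F\in\cU^\perp$, and that $\Ext^1(A/A_0,F)=0$ for every non-zero subobject $A_0$ of $A$ in $\cU$. Then $G\in\cU^\perp$.
\item[$(2)$] Assume that $F\in\cU$ and $A\in\lp\cU$, and that $\Ext^1(A,F_0)=0$ for every subobject $F_0\subsetneq F$ in $\cU$. Then $G\in\lp\cU$.
\end{itemize}
\end{lem}
\begin{proof}
By duality it suffices to prove (1). Let $\psi\colon C\to G$ be non-zero with $C\in\cU$. The kernel $K$ and the image $A_0$ of the composite $C\to A$ lie in $\cU$. Since $\psi(K)\subseteq F$ and $F\in\cU^\perp$, we have $\psi(K)=0$. Hence $A_0\neq0$, and the sequence splits over $A_0$. Its class therefore comes from $\Ext^1(A/A_0,F)=0$, a contradiction.
\end{proof}

\subsection{Maximal semibricks}

\begin{prop}\label{prop:maximal}
If $S$ is a maximal semibrick, the wide subcategories containing $S$ are totally ordered.
\end{prop}
\begin{proof}
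If $S$ is the set of all skyscraper sheaves, this follows from Proposition \ref{prop:semibrick}. So let $S$ consist of bundles, and suppose that $\cU_1$ and $\cU_2$ are incomparable wide subcategories containing $S$. Both consist of bundles. Put $\cW=\cU_1\cap\cU_2$. Then $\sN(\cW)\subseteq\sN(\Filt S)=0$, so \eqref{eq:interval} holds for $\cW$.

We claim that, for $\{i,j\}=\{1,2\}$,
\begin{equation}\label{eq:claim}
\cU_i\cap\lp\cW\subseteq\lp\cU_j,\qquad \cU_i\cap\cW^\perp\subseteq\cU_j^\perp.
\end{equation}
Let $A\in\cU_i\cap\lp\cW$, and put $A'=s_{\cU_j}A$. By \eqref{eq:interval} we have
\[
\lp\cU_j\subseteq\lp\cW\subseteq\sT(\cW)\subseteq\sT(\cU_1)\cap\sT(\cU_2).
\]
Lemma \ref{lem:torsion} now gives
\[
A'\in\sT(\cU_i)\cap\sF(\cU_i)=\cU_i,\qquad A/A'\in\sT(\cU_j)\cap\sF(\cU_j)=\cU_j.
\]
So $A/A'$ lies in $\cU_i\cap\cU_j=\cW$. It vanishes because $A\in\lp\cW$. This proves the first inclusion in \eqref{eq:claim}, and the second follows by duality.

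By Lemma \ref{lem:break}, for $i=1,2$ there are non-zero $A_i\in\cU_i\cap\lp\cW$ and $F_i\in\cU_i\cap\cW^\perp$ with $\mu(F_i)-\mu(A_i)<g-1$. Adding these inequalities, we obtain
\[
\bigl(\mu(F_2)-\mu(A_1)\bigr)+\bigl(\mu(F_1)-\mu(A_2)\bigr)<2(g-1).
\]
After exchanging the indices if necessary, $\mu(F_2)-\mu(A_1)<g-1$. Then $\Ext^1(A_1,F_2)\neq0$ by \eqref{eq:rr}.

We can therefore choose a non-split exact sequence $0\to F\to G\to A\to0$ with $A\in\cU_1\cap\lp\cW$ and $F\in\cU_2\cap\cW^\perp$, such that $\rk G$ is minimal. By \eqref{eq:claim}, $F\in\cU_1^\perp$ and $A\in\lp\cU_2$. Quotients of $A$ stay in $\lp\cW$, and subsheaves of $F$ stay in $\cW^\perp$. So, by minimality, Lemma \ref{lem:extension}(1) applies to $\cU_1$ and Lemma \ref{lem:extension}(2) applies to $\cU_2$. Hence
\[
0\neq G\in\cU_1^\perp\cap\lp\cU_2\subseteq\sN(\cW),
\]
a contradiction.
\end{proof}

Next we describe which sheaves are generated when one enlarges a maximal semibrick.

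\begin{prop}\label{prop:generation}
Let $S$ be a maximal semibrick of bundles and $\cW=\Filt S$. Let $A\in\lp\cW$ and $F\in\cW^\perp$. Then $F\in\gen{S,A}$ if and only if there is an exact sequence
\[
0\to F\to G\to C\to0
\]
with $G\in\sT(\cW)$ and $C\in\Filt(S\cup\{A\})$.
\end{prop}
\begin{proof}
Put $\cU=\gen{S,A}\cap\coh X$ and $\cC=\Filt(S\cup\{A\})$. By \eqref{eq:interval} we have $\cC\subseteq\sT(\cW)$.

($\Leftarrow$) We may assume that $\cU\neq\coh X$, so that $\cU$ consists of bundles. By Lemma \ref{lem:torsion}(1), $F\in\sT(\cU)$. By \eqref{eq:interval}, $F\in\sF(\cW)\subseteq\sF(\cU)$. Hence $F\in\cU$ by Lemma \ref{lem:torsion}(2).

($\Rightarrow$) Let $\cE$ be the class of sheaves $E$ that admit an embedding $E\subseteq G$ with $G\in\sT(\cW)$ and $G/E\in\cC$. We will show that $\cU\subseteq\cE$.

Clearly $\cE$ contains $\cC$ and is closed under quotients. To see that it is closed under extensions, let $0\to E_1\to E\to E_2\to0$ be exact, and let $E_i\subseteq G_i$ be embeddings as above, with quotients $C_i$. Since $\Ext^2$ vanishes on $X$, the map $\Ext^1(C_2,E)\to\Ext^1(C_2,E_2)$ is surjective. So there is a sheaf $E'\supseteq E$ with $E'/E\cong C_2$ and $E'/E_1\cong G_2$. The pushout $G$ of $E'$ and $G_1$ over $E_1$ is an extension of $G_2$ by $G_1$, and $G/E$ is an extension of $C_1$ by $C_2$. Thus $E\in\cE$.

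Following Ingalls and Thomas \cite{it}, put
\[
\cV=\{V\in\cE\mid \ker\varphi\in\cE\text{ for all }\varphi\colon E\to V\text{ with }E\in\cE\}.
\]
This subcategory is wide. Closure under kernels is immediate. For the cokernel of $V\to V'$, pull a given $\varphi$ back to $V'$; the source stays in $\cE$ and the kernel is unchanged. For an extension of $V''$ by $V'$, first take the kernel of $E\to V''$, and then the kernel of the induced map to $V'$.

It remains to show that $\cC\subseteq\cV$, since then $\cU\subseteq\cV\subseteq\cE$. Let $\varphi\colon E\to C$ have kernel $K$, where $E\in\cE$ and $C\in\cC$. Choose $E\subseteq G$ as in the definition of $\cE$. The pushout $C'$ of $G$ and $C$ over $E$ lies in $\cC$, and $G\to C'$ has kernel $K$. Let $I$ be the image of this map. As $\Ext^1(C',K)\to\Ext^1(I,K)$ is surjective, there is a sheaf $G'\supseteq G$ with $G'/K\cong C'$ and $G'/G\cong C'/I$. Both $G$ and $C'/I$ lie in $\sT(\cW)$, hence so does $G'$. Therefore $K\in\cE$.
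\end{proof}

\begin{cor}\label{cor:small}
Let $S$ be a maximal semibrick. Then $\gen S$ is prime if and only if $S$ admits a small sheaf.
\end{cor}
\begin{proof}
If $S$ is the set of all skyscraper sheaves, then $\gen S$ is maximal. Moreover $\lp S=0$, so every non-zero bundle is small.

Otherwise $\cW=\Filt S$ consists of bundles. Every wide subcategory $\cU\supsetneq\cW$ contains non-zero objects of both $\lp\cW$ and $\cW^\perp$. For $\cU\neq\coh X$ this is Lemma \ref{lem:break}. For $\cU=\coh X$, take $k(x)$ and $R(-x)$ with $R\in S$.

So the intersection of all thick subcategories strictly containing $\gen S$ is
\[
\bigcap_{0\neq A\in\lp\cW}\gen{S,A},
\]
and it differs from $\gen S$ exactly when it contains a non-zero $F\in\cW^\perp$. By Proposition \ref{prop:generation}, these $F$ are precisely the small sheaves.
\end{proof}

\subsection{Semibricks with one complement}

\begin{prop}\label{prop:one}
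If a semibrick $S$ has exactly one complement $B$, then every wide subcategory strictly containing $\Filt S$ contains $B$.
\end{prop}
\begin{proof}
The empty semibrick has infinitely many complements. If $S\neq\emptyset$ consists of skyscraper sheaves, it contains all of them except $B$, and we conclude by Proposition \ref{prop:semibrick}. So let $S\neq\emptyset$ consist of bundles. For $R\in S$ we have $\chi(R,B)+\chi(B,R)\leq0$, hence $g\geq1$.

Put $\cW=\Filt S$ and $\cW'=\Filt(S\cup\{B\})$. By Lemma \ref{lem:orthogonal},
\begin{equation}\label{eq:B}
\text{$B$ is a subsheaf and a quotient of every non-zero object of $\sN(\cW)$.}
\end{equation}
For $E\in\sN(\cW)$, both $E/t_{\cW'}E$ and $s_{\cW'}E$ lie in $\sN(\cW)$, and so they vanish by \eqref{eq:B}. Thus $\sN(\cW)\subseteq\cW'$ by Lemma \ref{lem:torsion}.

Suppose that $\cU\supsetneq\cW$ is wide and $B\notin\cU$. Then $\cU$ consists of bundles, and $\cU\cap\cW'=\cW$ by Lemma \ref{lem:cover}.

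\medskip\noindent\emph{Step 1. We have $B\in\cU^\perp$ or $B\in\lp\cU$.}

Since $B\notin\cU$, Lemma \ref{lem:torsion} shows that $B/t_\cU B\neq0$ or $s_\cU B\neq0$. Both sheaves lie in $\sN(\cW)$. As $B$ is a brick, \eqref{eq:B} forces $t_\cU B=0$ in the first case and $s_\cU B=B$ in the second.

\medskip\noindent\emph{Step 2. If $B\in\cU^\perp$, then $\Ext^1(\cU\cap\lp\cW,B)=0$ and $B\in\lp\cU$.}

Suppose that there is a non-split sequence $0\to B\to G\to A\to0$ with $A\in\cU\cap\lp\cW$, and choose one with $\rk A$ minimal. Then $G\in\cU^\perp$ by Lemma \ref{lem:extension}(1). Also $G\in\lp\cW$, so $G\in\sN(\cW)\subseteq\cW'$. Hence $A\in\cU\cap\cW'=\cW$. This is impossible for a non-zero object of $\lp\cW$.

Now suppose that $\Hom(B,C)\neq0$ for some $C\in\cU$, and choose $C$ of minimal rank. The kernel of any morphism from $C$ to an object of $\cW$ lies in $\cU$ and contains the image of $B$. By minimality, $C\in\lp\cW$. Since $g\geq1$, the bundle $C$ embeds into $C\otimes\omega_X$. Serre duality gives
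\[
\Ext^1(C,B)\cong\Hom(B,C\otimes\omega_X)^*\neq0,
\]
contrary to the vanishing just proved.

\medskip\noindent\emph{Step 3. Conclusion.}

By duality, $B\in\lp\cU$ implies $\Ext^1(B,\cU\cap\cW^\perp)=0$ and $B\in\cU^\perp$. Together with Steps 1 and 2, this shows that $B\in\sN(\cU)$ and that both vanishings of $\Ext^1$ hold. Take $A$ and $F$ as in Lemma \ref{lem:break}. Then $\chi(A,B)=\chi(B,F)=0$, and \eqref{eq:rr} yields
\[
2(g-1)=\mu(F)-\mu(A)<g-1.
\]
This contradicts $g\geq1$.
\end{proof}

\subsection{Matsui spectrum for curves}
We can now prove the main results.

\begin{thm}\label{thm:chain}
For a semibrick $S$, the following are equivalent.
\begin{itemize}
\item[$(1)$] $S$ has at most one complement.
\item[$(2)$] The thick subcategories containing $\gen S$ are totally ordered.
\item[$(3)$] $\gen S$ is not the intersection of two strictly larger thick subcategories.
\end{itemize}
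\end{thm}
\begin{proof}
If $B$ is the only complement of $S$, then $S\cup\{B\}$ is maximal. So (1)$\Rightarrow$(2) follows from Propositions \ref{prop:maximal} and \ref{prop:one}. The implication (2)$\Rightarrow$(3) is clear. If $B_1$ and $B_2$ are distinct complements, then $\gen{S,B_1}\neq\gen{S,B_2}$ by Proposition \ref{prop:semibrick}. Their intersection is $\gen S$ by Lemma \ref{lem:cover}. This proves (3)$\Rightarrow$(1).
\end{proof}

\begin{thm}\label{thm:main}
The prime thick subcategories of $\Db(X)$ are exactly the subcategories $\gen S$, where the semibrick $S$ either has exactly one complement, or is maximal and admits a small sheaf. Distinct semibricks give distinct primes. The sets of primes $\gen S$ with $E\in\Filt S$, for $E\in\coh X$, form a basis of the topology.
\end{thm}
\begin{proof}
By Proposition \ref{prop:semibrick}, a prime equals $\gen S$ for a unique semibrick $S$. It satisfies Theorem \ref{thm:chain}(3), so $S$ has at most one complement. The two cases are decided by Proposition \ref{prop:one} and Corollary \ref{cor:small}. Finally, a complex lies in $\gen S$ if and only if the direct sum of its cohomology sheaves lies in $\Filt S$.
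\end{proof}

\begin{rem}
Condition (3) in Theorem \ref{thm:chain} defines the quasi-primes of Matsukawa \cite[Section 2]{matsukawa}, which are thus classified as well. In \cite{ho} a prime is required to have a unique minimal, rather than a smallest, strictly larger thick subcategory. By Lemma \ref{lem:cover} and Theorem \ref{thm:chain}, the two definitions agree on curves.
\end{rem}

Hirano and Ouchi asked whether the closures of the maximal thick subcategories cover the spectrum \cite[Section 3.2]{ho}. They do by \cite[Section 2.2]{hko}. On a curve this covering is a partition.

\begin{cor}\label{cor:components}
The irreducible components of $\spec\Db(X)$ are the sets $\overline{\{\cM\}}$ for $\cM\in\Max(\Db(X))$, and they are pairwise disjoint. If $S$ has exactly one complement, then $\gen S$ is a closed point.
\end{cor}
\begin{proof}
Let $Z$ be an irreducible subset. Any two objects of $\bigcup_{\cP\in Z}\cP$ lie in a common $\cP\in Z$. So this union is thick, and it contains no split generator. Hence $Z\subseteq\overline{\{\cM\}}$ for some maximal $\cM$. By Theorem \ref{thm:chain}, a prime lies in only one maximal thick subcategory.

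Let $B$ be the complement of $S$, and suppose that $\gen{S'}\subsetneq\gen S$ is prime. Then $B$ is a complement of $S'$, and it is the only one by Theorem \ref{thm:main}. Proposition \ref{prop:one} gives $B\in\gen S$, which is absurd.
\end{proof}

\section{Examples of prime thick subcategories}

In this section $k$ is algebraically closed. For $\mu\in\bQ$, let $S_\mu$ be the semibrick of all stable bundles of slope $\mu$. Then $\cA_\mu=\Filt S_\mu$ is the category of semistable bundles of slope $\mu$. Let $S_\infty$ be the set of all skyscraper sheaves.

\subsection{Curves of genus at most one}

\begin{exa}
On $\bP^1$ the maximal semibricks are $S_\infty$ and the singletons $\{\cO(n)\}$. They generate maximal thick subcategories. The semibricks with one complement are the sets $S_\infty\setminus\{k(x)\}$. We recover $\spec\Db(\bP^1)=\bP^1\sqcup\bZ$.
\end{exa}

\begin{exa}\label{ex:elliptic}
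Let $g=1$. A bundle that is a brick is stable, of coprime rank and degree \cite{atiyah} (see also \cite[Section 2]{bk}). By \eqref{eq:rr}, two $\Hom$-orthogonal bundles have the same slope. So the maximal semibricks are the $S_\mu$ for $\mu\in\bQ\cup\{\infty\}$, and they generate maximal thick subcategories. The semibricks with one complement are the sets $S_\mu\setminus\{B\}$. For $\mu=d/r$ in lowest terms, $\gen{S_\mu}$ and $\gen{S_\mu\setminus\{B\}}$ are the generic point and the closed point $[B]$ of $M(r,d)$. For $\mu=\infty$ they are the points of $X$. Thus Theorem \ref{thm:main} specializes to \eqref{eq:ho}.
\end{exa}

\subsection{Stable bundles in higher genus}
From now on $g\geq2$, so that stable bundles of every rank and degree exist. Fix $\mu=d/r$ in lowest terms with $r>0$, and put
\[
\delta(E)=r\deg E-d\rk E.
\]
Call a sheaf \emph{positive} if $\delta>0$ on all its non-zero quotients. Torsion sheaves are positive. Note that there are stable bundles $F$ of arbitrarily large rank with $\delta(F)=-1$.

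\begin{lem}\label{lem:descent}
Let $G\neq0$ be positive, and let $F$ be a stable bundle with $\delta(F)=-1$. Then $\Ext^1(G,F)\neq0$. For every non-split sequence $0\to F\to G'\to G\to0$, there is a positive subsheaf $G'_+\subseteq G'$ with $G'/G'_+\in\cA_\mu$ and $\delta(G'_+)=\delta(G)-1$.
\end{lem}
\begin{proof}
Riemann--Roch gives $\chi(G,F)<0$. A quotient of $G'$ is an extension of a quotient $\bar G$ of $G$ by a quotient $\bar F$ of $F$. Non-zero subsheaves of $F$ have $\delta\leq-1$, so $\delta(\bar F)\geq0$ unless $\bar F=F$. If $\bar F=F$, then $\bar G\neq0$ because the sequence does not split. Hence $\delta\geq0$ on all quotients of $G'$, and the Harder--Narasimhan filtration provides $G'_+$.
\end{proof}

\begin{lem}\label{lem:large rank}
Let $N$ be an integer and $S=\{R\in S_\mu\mid\rk R>N\}$. Then $\lp S\cap S^\perp\subseteq\cA_\mu$.
\end{lem}
\begin{proof}
We may assume that $N\geq r$. It suffices to show that $\cX=S^\perp$ contains no non-zero positive sheaf. Indeed, objects of $\cX$ are then bundles with all Harder--Narasimhan slopes at most $\mu$, and duality gives the opposite bound for bundles in $\lp S$.

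The class $\cX$ is closed under subsheaves and extensions, and it contains all stable bundles with $\delta=-1$. Suppose that $G\in\cX$ is non-zero and positive. By Lemma \ref{lem:descent} we may assume that $\delta(G)=1$.

Take $K\in S_\mu$ of rank $r$. Then $K\in\cX$ and $\chi(G,K)<0$. A non-split extension of $G$ by $K$ is again positive, because a non-zero quotient with $\delta\leq0$ would be $K$ and would split the extension. Repeating this step, we may also assume that $\rk G>N$.

Every subsheaf $I\subsetneq G$ has $\delta(I)\leq0$. So the non-zero subsheaves with $\delta(I)=0$ lie in $\cA_\mu$. They are parametrized by a finite union $Q$ of Quot schemes. Take a stable bundle $F$ with $\delta(F)=-1$ and $\rk F>\dim Q$. For $I\in Q$ we have $\Hom(I,F)=0$, and the restriction map
\[
\Ext^1(G,F)\to\Ext^1(I,F)
\]
is surjective. Its target has dimension greater than $\rk F$ by \eqref{eq:rr}. The kernels therefore form a vector bundle on $Q$ whose total space has dimension less than $\dim\Ext^1(G,F)$. Hence there is a non-split sequence $0\to F\to G'\to G\to0$ that does not split over any $I\in Q$.

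By Lemma \ref{lem:descent}, $G'\in\cA_\mu$. Choose $R\subseteq G'$ with $R\in S_\mu$. Its image $I$ in $G$ is non-zero and has $\delta(I)\geq0$. If $I\neq G$, then $\delta(I)=0$ and $R\cong I$, so the sequence splits over $I\in Q$. Thus $R$ surjects onto $G$. In particular $\rk R>N$, which contradicts $G\in\cX$.
\end{proof}

\begin{prop}\label{prop:slope}
The thick subcategory $\gen{S_\mu}$ is maximal. For every $B\in S_\mu$, the subcategory $\gen{S_\mu\setminus\{B\}}$ is a closed point of $\spec\Db(X)$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:large rank}, a complement of $S_\mu\setminus\{B\}$ lies in $\cA_\mu$. It has $B$ as a subsheaf and as a quotient, so it equals $B$. The second assertion follows from Theorem \ref{thm:main} and Corollary \ref{cor:components}. We also see that the semibrick $S_\mu$ is maximal.

Positive sheaves lie in $\lp\cA_\mu$. Conversely, if $A\in\lp\cA_\mu$, then $\delta\geq0$ on all quotients of $A$ by \eqref{eq:interval}. A quotient with $\delta=0$ lies in $\cA_\mu$ and so vanishes. Thus $A$ is positive.

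Let $\cU\supsetneq\cA_\mu$ be wide. As in the proof of Corollary \ref{cor:small}, it contains a non-zero $A\in\lp\cA_\mu$. Let $F$ be stable with $\delta(F)=-1$. By Lemma \ref{lem:descent} and \eqref{eq:interval}, a non-split extension of $A$ by $F$ lies in $\sT(\cA_\mu)$. So $F\in\cU$ by Proposition \ref{prop:generation}. Lemma \ref{lem:descent} and induction on $\delta$ now show that $\cU$ contains all positive sheaves, including the torsion sheaves. Hence $\cU=\coh X$.
\end{proof}

\subsection{Dimension and number of components}
Put $\cA=\cA_0$. Its Grothendieck group is free on $S_0$. Let $\Gamma$ be a countable totally ordered abelian group. Choose a homomorphism $\theta\colon K_0(\cA)\to\Gamma$ that vanishes on the stable bundles of rank at least two and takes every value of $\Gamma$ on some line bundle. This is possible because $\Pic^0(X)$ is infinite. Following King \cite{king}, put
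\[
\cW_\theta=\{E\in\cA\mid\theta(E)=0,\text{ and }\theta(E')\leq0\text{ for all }E'\subseteq E\text{ in }\cA\}.
\]
By the usual argument for semistable objects, $\cW_\theta$ is wide.

\begin{lem}\label{lem:theta}
The simple objects of $\cW_\theta$ form a maximal semibrick. If $\Gamma$ has a least positive element, then $\gen{\cW_\theta}$ is prime.
\end{lem}
\begin{proof}
Write $\cW=\cW_\theta$. Subobjects and quotients are taken in $\cA$. We first show the following.
\begin{itemize}
\item[(i)] If $E\in\cA\cap\cW^\perp$, then $\theta\leq0$ on all subobjects of $E$.
\item[(ii)] If $E\in\cA\cap\lp\cW$, then $\theta\geq0$ on all quotients of $E$.
\end{itemize}
Suppose that (i) fails, and let $E'\subseteq E$ be minimal with $\theta(E')>0$. Take a line bundle $L$ with $\theta(L)=-\theta(E')$. Since $g\geq2$, there is a non-split sequence $0\to L\to G\to E'\to0$. A subobject of $G$ either contains $L$ or maps isomorphically onto a proper subobject of $E'$. In both cases it has $\theta\leq0$. So $G\in\cW$, although $\Hom(G,E)\neq0$. This proves (i), and (ii) is dual.

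As $\cW$ contains all members of $S_0$ of rank at least two, Lemma \ref{lem:large rank} gives $\sN(\cW)\subseteq\cA$. Then $\sN(\cW)\subseteq\cW$ by (i) and (ii), so $\sN(\cW)=0$.

Now let $\varepsilon$ be the least positive element of $\Gamma$, and take a line bundle $L$ with $\theta(L)=-\varepsilon$. Since $L\notin\cW$, it suffices to show that every wide subcategory $\cU\supsetneq\cW$ contains $L$. By Proposition \ref{prop:maximal} we may assume that $\cU\subseteq\cA$. Lemma \ref{lem:break} gives a non-zero $A\in\cU\cap\lp\cW$. All non-zero quotients of $A$ have $\theta\geq\varepsilon$, because by (ii) a quotient with $\theta\leq0$ would lie in $\cW$.

Take a non-split sequence $0\to L\to G\to A\to0$. Then $\theta\geq0$ on all quotients of $G$. By Lemma \ref{lem:torsion} for $\cA$, we have $t_\cW G\in\cA$. By (i), $G/t_\cW G$ lies in $\cW$, and so it vanishes. Hence $G\in\sT(\cW)$, and $L\in\cU$ by Proposition \ref{prop:generation}.
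\end{proof}

\begin{prop}\label{prop:dimension}
There is an infinite strictly descending chain of prime thick subcategories of $\Db(X)$. Its intersection is generated by a maximal semibrick that admits no small sheaf.
\end{prop}
\begin{proof}
Let $\Gamma=\bigoplus_{i\geq1}\bZ$, where an element is positive if its first non-zero coordinate is positive. Choose $\theta$ as above. Let $\theta_n$ be its composite with the order-preserving projection $\Gamma\to\bZ^n$ onto the first $n$ coordinates. Then
\[
\cW_{\theta_1}\supseteq\cW_{\theta_2}\supseteq\cdots,\qquad\bigcap_n\cW_{\theta_n}=\cW_\theta.
\]
The inclusions are strict, since $L\in\Pic^0(X)$ lies in $\cW_{\theta_n}$ if and only if $\theta_n(L)=0$. Each $\gen{\cW_{\theta_n}}$ is prime by Lemma \ref{lem:theta}. The subcategory $\gen{\cW_\theta}$ is an intersection of strictly larger ones, so it is not prime. We conclude by Lemma \ref{lem:theta} and Corollary \ref{cor:small}.
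\end{proof}

\begin{prop}\label{prop:many}
The space $\spec\Db(X)$ has exactly $2^{|k|}$ irreducible components.
\end{prop}
\begin{proof}
There are $|k|$ isomorphism classes of sheaves, which gives the upper bound. Fix a closed point $x$, and let $D\subseteq\Pic^0(X)$ be the one-dimensional closed subset formed by the bundles $\cO(\pm(y-x))$ for $y\in X(k)$. By Zorn's lemma, choose a maximal subset $\Lambda\subseteq\Pic^0(X)$ such that $L^{-1}\otimes L'\notin D$ for distinct $L,L'\in\Lambda$. By maximality, the translates of $D$ by $\Lambda$ cover $\Pic^0(X)$, which has dimension $g\geq2$. The closed points of an irreducible $k$-variety cannot be covered by fewer than $|k|$ proper closed subsets. Hence $|\Lambda|=|k|$.

For distinct $L,L'\in\Lambda$ we have $\Hom(L,L'(x))=0$. So, for each subset $J\subseteq\Lambda$, the set
\[
J\cup\{L(x)\mid L\in\Lambda\setminus J\}
\]
is a semibrick. It therefore lies in a maximal thick subcategory $\cM_J$. The bundles $L$ and $L(x)$ together generate $k(x)$, and hence all of $\Db(X)$ by Proposition \ref{prop:semibrick}. Thus the $\cM_J$ are pairwise distinct, and Corollary \ref{cor:components} finishes the proof.
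\end{proof}

\end{document}
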